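\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb C)}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\PL}{\mathscr{PL}}
\newcommand{\C}{\mathscr C}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathcal Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dimB}{\overline{\dim}_B\,}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A dimension gap for end invariants of $\SL$ characters}
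\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the size of the set $\E(\rho)$ of end invariants of a surface group representation $\rho$ into $\SL$. For a closed surface of genus $g\ge2$, we show that $\E(\rho)$ is the whole projective lamination sphere if $\rho$ is elementary, and that otherwise its upper box dimension is at most $6g-7-c_g$, where $c_g>0$ depends only on $g$. For the one-holed torus, we show that $\E(\rho)$ has measure zero unless $\rho$ is dihedral or unitary, and that there is a dimension gap when the boundary trace lies in $(-2,2)$. Finally, we show that the gap fails for type-preserving characters: on a non-empty open set of these, $\E(\rho)$ has Hausdorff dimension one.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $S$ be either the one-holed torus $T$ or a closed orientable surface of genus $g\ge2$, and let $\pi=\pi_1(S)$. Write $\C$ for the set of isotopy classes of essential simple closed curves, and $\PL\supset\C$ for the space of projective measured laminations. This is a circle for $T$ and a sphere of dimension $6g-7$ in the closed case. The following definition is due to Tan, Wong and Zhang \cite{TWZ}, who adapted it from Bowditch \cite{Bow}.

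\begin{defn}(End invariants)
Given $\rho:\pi\to\SL$, the set $\E(\rho)\subset\PL$ consists of the limits of those sequences of distinct curves $X_n\in\C$ for which $\tr\rho(X_n)$ is bounded.
\end{defn}

For $S=T$, Theorem 1.2 of \cite{TWZ} says that $\E(\rho)=\PL$ for dihedral and $\SU$ characters, and that $\E(\rho)$ has empty interior for all others. Its authors suggest that on larger surfaces $\E(\rho)$ might always have zero or full measure. Our first result is a much stronger dichotomy for closed surfaces. We call $\rho$ \emph{elementary} if it is conjugate into $\SU$, into the upper triangular group, or into the normalizer of the diagonal group. We write $\dimB$ for upper box dimension.

\begin{thm}\label{thm:closed}{\rm(Dimension gap for closed surfaces)}
For every $g\ge2$ there is $c_g>0$ such that the following holds for all representations $\rho$ of the closed surface group of genus $g$ into $\SL$. If $\rho$ is elementary, then $\E(\rho)=\PL$. Otherwise
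$$\dimB\E(\rho)\le 6g-7-c_g.$$
\end{thm}

The same bound then holds for the Hausdorff dimension of the closure of $\E(\rho)$. No discreteness or genericity is assumed, and the gap does not shrink as $\rho$ approaches an elementary representation.

For the torus, a character is determined by $\iota(\rho)=(x,y,z)$, the traces of two generators and their product. The characters with boundary trace $\kappa$ form the surface
$$\X_\kappa=\{(x,y,z)\in\CC^3: x^2+y^2+z^2-xyz-2=\kappa\}.$$
A character is \emph{dihedral} if two of $x,y,z$ vanish.

\begin{thm}\label{thm:torus}{\rm(The one-holed torus)}
Suppose that $\rho\in\X_\kappa$ is neither dihedral nor an $\SU$ character.
\begin{enumerate}
\item[(a)] For every $\kappa\in\CC$, the set $\E(\rho)$ has Lebesgue measure zero.
\item[(b)] If $-2<\kappa<2$, then $\dimB\E(\rho)\le 1-c(\kappa)$, where $c(\kappa)>0$ depends only on $\kappa$.
\end{enumerate}
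\end{thm}

Part (a) cannot be improved to a dimension bound valid for all $\kappa$.

\begin{thm}\label{thm:one}{\rm(No gap for type-preserving characters)}
There is $\eta_0>0$ such that $\E(\rho)$ has Hausdorff dimension $1$ for every $\rho\in\X_{-2}$ with $0<|\iota(\rho)|\le\eta_0$.
\end{thm}

Work following \cite{TWZ} has mostly concerned special classes of characters. Lee and Sakuma \cite{LS} identified $\E(\rho)$ for hyperbolic two-bridge links. Ng and Tan \cite{NT} showed that type-preserving characters near $(0,0,0)$ fail Bowditch's Q-conditions. Ghazouani and Martin-Baillon \cite{GM} studied the real characters of $T$ by renormalization, and conjectured that the analogous set has empty interior for generic real representations of closed surface groups. If $\rho$ is the Schottky holonomy of a handlebody, then $\E(\rho)$ contains the accumulation points of the meridians; these form a null set by Masur and Kerckhoff (see \cite{Ker,Gad}).

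To prove the gap, we follow $\rho$ along the Teichm\"uller ray towards a random lamination. We show that, outside a set of exponentially small measure, the lamination is soon caught in an open set free of end invariants. The difficulty is that the character may linger near the elementary locus. We control this with the plurisuperharmonicity of reciprocal energy, due to Kim, Wan and Zhang \cite{KWZ} after Toledo \cite{Tol}. The use of subharmonicity on Teichm\"uller discs to obtain growth goes back to Forni \cite{For}, and the drift function in \S\ref{s:proofs} is of the kind used by Eskin and Margulis \cite{EM}.

We do not estimate $c_g$ or $c(\kappa)$. We do not decide whether the Hausdorff dimension in Theorem \ref{thm:torus} is less than $1$ when $\kappa\notin[-2,2]$, and we do not treat bordered surfaces other than $T$.

Notation and quoted results are collected in \S\ref{s:notation}. In \S\ref{s:basic} we prove three facts about energy, and in \S\ref{s:growth} we deduce that characters grow along random rays. In \S\ref{s:gaps} we find open sets free of end invariants. Theorems \ref{thm:closed} and \ref{thm:torus} are proved in \S\ref{s:proofs}, and Theorem \ref{thm:one} in \S\ref{s:one}.

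\section{Notation and definitions}\label{s:notation}

Unless stated otherwise, the positive constants $c,C$ depend only on $S$, on the choices fixed in this section, and on $\kappa$ when $S=T$.

\subsection{The mapping class group}
Let $\Gamma$ be the mapping class group and $\T$ the Teichm\"uller space, where $T$ is regarded as a punctured torus. Fix $\tau_0\in\T$ and put $\|\phi\|=\exp d_\T(\tau_0,\phi\tau_0)$. For a measured lamination $\lambda$ put $|\lambda|=\Ext_{\tau_0}(\lambda)^{1/2}$, where $\Ext$ is extremal length. Give $\PL$ a piecewise linear metric. For $A\subset\PL$, let $\nu(A)$ be the Thurston measure of $\{\lambda:[\lambda]\in A,\ |\lambda|\le1\}$. In charts, $\nu$ is comparable to Lebesgue measure.

A mapping class $\phi$ is represented by an automorphism of $\pi$ sending each generator to a word of length at most $C\|\phi\|^2$. The function $i(\cdot,X)$ is Lipschitz with constant at most $C$ times the length of $X$ \cite{LuS}. Using intersection numbers as coordinates, it follows that $\phi$ is $C\|\phi\|^4$-Lipschitz on $\PL$.

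We write $\rho\phi$ for the precomposition of $\rho$ with $\phi$, so that $\E(\rho\phi)=\phi^{-1}\E(\rho)$. The Dehn twist about $X$ is denoted by $T_X$.

\subsection{Displacement}
Fix standard generators $x_1,\dots,x_m$ of $\pi$. Let $\ell_\rho(\gamma)$ be the translation length of $\rho(\gamma)$ in $\HH$, and put
$$\delta(\rho)=\inf_{o\in\HH}\max_i d(o,\rho(x_i)o).$$
This function is upper semicontinuous. At non-elementary representations it is positive and continuous, and the infimum is attained. By the previous subsection,
\begin{equation}\label{eq:delta}
C^{-1}\|\phi\|^{-2}\delta(\rho)\le\delta(\rho\phi)\le C\|\phi\|^2\delta(\rho).
\end{equation}

For $i<j$, one of $x_ix_j^{\pm1}$ is simple. Let $\mathcal A\subset\C$ consist of these curves and the $x_i$. By Serre's lemma, an action of $\pi$ on an $\RR$-tree has a fixed point if every element of $\mathcal A$ has one. Applying this to rescaled limits of actions on $\HH$ gives the standard estimate
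\begin{equation}\label{eq:serre}
\delta(\rho)\le C\Big(1+\max_{X\in\mathcal A}\ell_\rho(X)\Big).
\end{equation}

\subsection{Schottky decompositions}
We use the following theorem of Gallo, Kapovich and Marden \cite{GKM}. The exceptions found by Le Fils \cite[Theorem 1.4]{LF} do not lift to $\SL$.

\begin{thm}\label{thm:GKM}
If $S$ is closed and $\rho:\pi\to\SL$ is non-elementary, then $S$ has a pants decomposition such that $\rho$ maps the fundamental group of each pair of pants isomorphically onto a Schottky group.
\end{thm}

\subsection{Farey intervals}\label{ss:farey}
For $S=T$, identify $\PL$ with $\RR\cup\{\infty\}$ so that $\C$ corresponds to the rationals and $\iota(\rho)$ lists the traces at $0,1,\frac12$. The \emph{triple} $(x,y,z)$ of a Farey interval in $[0,1]$ lists the traces at its left end, its right end and its mediant. The triples of its left and right halves are
$$L(x,y,z)=(x,z,xz-y),\qquad R(x,y,z)=(z,y,yz-x).$$
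Thus words in $L,R$, read from left to right, describe Farey intervals.

For $\kappa\ne2$, let $\Z_\kappa\subset\X_\kappa$ be the compact set of dihedral and $\SU$ characters; these are the elementary characters in $\X_\kappa$. The set $\Z_{-2}$ is the origin. If $\kappa\notin[-2,2]$, then $\Z_\kappa$ consists of the six permutations of $(0,0,\pm\sqrt{\kappa+2})$.

\subsection{Coding of laminations}
Avila and Resende \cite{AR}, following Avila, Gou\"ezel and Yoccoz \cite{AGY}, construct a relatively compact cross-section for the Teichm\"uller flow on a finite cover of the principal stratum. Its return map is a hyperbolic skew product over a uniformly expanding Markov map with full branches and bounded distortion, and its return time has exponential tails. Lifted to Teichm\"uller space, this reads as follows.

\begin{thm}\label{thm:coding}
There are a non-empty open set $\Delta\subset\PL$, a countable set $\mathcal G\subset\Gamma$ and constants $b\ge 1$, $s_0>0$ with the following properties, where $\PP$ is the normalized restriction of $\nu$ to $\Delta$.
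\begin{enumerate}
\item[(i)] The sets $\phi\Delta$, $\phi\in\mathcal G$, are disjoint subsets of $\Delta$ of full total measure. So almost every $\lambda\in\Delta$ determines $\phi_1,\phi_2,\ldots\in\mathcal G$ with $\lambda\in w_n\Delta$, where $w_n=\phi_1\cdots\phi_n$. The diameters of the cylinders $w_n\Delta$ tend to $0$ uniformly.
\item[(ii)] If $w$ is a product of elements of $\mathcal G$ and $A\subset\Delta$ is measurable, then $b^{-1}\PP(A)\le\PP(wA)/\PP(w\Delta)\le b\,\PP(A)$.
\item[(iii)] $\EE\|\phi_1\|^{s_0}<\infty$.
\item[(iv)] There is a set $Q$ of unit area quadratic differentials, lying over a compact subset of $\T$, such that the map sending $q\in Q$ to its contracted foliation $\lambda$ pushes the Masur--Veech measure to a measure comparable to $\PP$. For almost every $q\in Q$, the ray of $q$ passes within distance $C$ of every $w_n\tau_0$.
\end{enumerate}
\end{thm}

For $S=T$ these properties are classical. We take $\Delta=(0,1)$ and let $\mathcal G$ consist of the maps $\lambda\mapsto 1/(a+1/(a'+\lambda))$ with integers $a,a'\ge1$. The corresponding cylinder is the Farey interval $L^{a-1}R^{a'}L$. So the cylinders are given by the words ending in $RL$, and $\iota(\rho w)$ is the triple of $w\Delta$.

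Let $\B_n$ be the $\sigma$-algebra generated by $\phi_1,\dots,\phi_n$. By (i) and L\'evy's zero-one law, $\PP(A\mid\B_n)\to 1_A$ almost surely for every measurable $A$. Since $\Gamma$ acts minimally, finitely many translates of $\Delta$ cover $\PL$.

Almost every $\lambda$ is filling and uniquely ergodic \cite{Mas82}, and any two rays contracting such a $\lambda$ are asymptotic \cite{Mas80}. We shall also need that, almost surely,
\begin{equation}\label{eq:spread}
\nu(\PL\setminus w_n^{-1}\Delta)\longrightarrow0.
\end{equation}
Indeed, by unique ergodicity, $i(\lambda,\mu)/|\mu|$ is bounded below for $[\mu]\notin\Delta$. Also $i(\lambda,\mu)\le|w_n^{-1}\lambda|\,|w_n^{-1}\mu|$, and $|w_n^{-1}\lambda|\to0$ by (iv). Hence $|w_n^{-1}\mu|/|\mu|\to\infty$ uniformly for $[\mu]\notin\Delta$, and \eqref{eq:spread} follows from the invariance of the Thurston measure.

\section{Basic results}\label{s:basic}

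Call $f:\T\to(0,\infty)$ \emph{admissible} if $\log f$ is $2$-Lipschitz and $1/f$ is plurisuperharmonic. Such an $f$ is plurisubharmonic.

\subsection{Energy}

\begin{prop}\label{prop:energy}
Let $S$ be closed, or let $S=T$ and $\kappa\in[-2,2)$. To each non-elementary $\rho$ one can assign an admissible function $e_\rho$ such that $e_{\rho\phi}=e_\rho\circ\phi$ and
\begin{equation}\label{eq:ext}
\ell_\rho(X)^2\le e_\rho(\tau)\Ext_\tau(X)\qquad(X\in\C,\ \tau\in\T).
\end{equation}
If $S$ is closed or $\kappa\ne-2$, then
\begin{equation}\label{eq:compare}
c\,\delta(\rho)^2\le e_\rho(\tau_0)\le C\delta(\rho)^2.
\end{equation}
If $\kappa=-2$, then $e_\rho(\tau_0)\le C\delta(\rho)$ whenever $\delta(\rho)<1$.
\end{prop}

\begin{proof}
First let $S$ be closed. Let $e_\rho(\tau)$ be the least energy $\int_S|du|^2$ of a $\rho$-equivariant map $u:\widetilde S\to\HH$. It is attained by a harmonic map \cite{Don}. Since $\rho$ is non-elementary, this map is unique and its Jacobi operator is invertible, so it depends smoothly on $\tau$.

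Equivariance is clear, and the Lipschitz bound is the quasi-invariance of energy under quasiconformal maps. To get \eqref{eq:ext}, test extremal length with the conformal metric $|du|$. For the lower bound in \eqref{eq:compare}, note that the average of $d(u(p),u(x_ip))$ over a fixed disc is at most $C\|du\|_{L^2}$. For the upper bound, take a one-vertex triangulation, send its vertices to the orbit of a point $o$ realizing $\delta(\rho)$, and extend by geodesic coning.

The plurisuperharmonicity of $1/e_\rho$ is the theorem of \cite{KWZ}. We include the computation, as we need it for equivariant maps. For the complex structure with smooth Beltrami coefficient $t\mu$, a quarter of the energy of $u$ is
$$\int\frac{|u_{\bar z}-t\mu u_z|^2}{1-|t\mu|^2}=\|u_z\|^2-2\operatorname{Re}\Big(t\int\mu\,(u_z,u_z)\Big)+2|t|^2\|\mu u_z\|^2+O(|t|^3).$$
Here $(\,,)$ is the complex bilinear extension of the metric; the Hermitian $L^2$ product will be written $\langle\,,\rangle$. Let $e(t)$ be the minimum of this expression, attained at $u^t$. At $t=0$ put $W=\partial_tu^t$, $\alpha=\mu u_z$ and $\beta=\nabla_{\bar z}W$. Since $u$ is harmonic, $\int(\beta,u_z)=0$. Therefore
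$$e_t=-\int(\alpha-\beta,u_z),\qquad e_{t\bar t}=2\|\alpha\|^2-2\langle\alpha,\beta\rangle.$$
Differentiate the harmonic map equation in $t$ and pair it with $\overline W$. The complex form of the second variation formula, in curvature $-1$, gives
$$\langle\alpha,\beta\rangle=\|\beta\|^2+\|W\wedge u_z\|^2\ge\|\beta\|^2.$$
Hence $e_{t\bar t}\ge2\|\alpha-\beta\|^2\ge2|e_t|^2/e$, that is, $(1/e)_{t\bar t}\le0$.

Now let $S=T$. Suppose first that $\sigma$ is non-elementary and that its boundary holonomy $H$ is a non-trivial rotation of finite order, through an angle $\theta$. The action of $\sigma$ on $\HH$ factors through a cocompact Fuchsian group. So the construction above applies and gives an admissible $e_\sigma$, which satisfies \eqref{eq:ext} and the lower bound in \eqref{eq:compare} uniformly in $\theta$.

For the upper bound, put $\delta=\delta(\sigma)$ and cone as before outside a cusp $(\RR/\mathbb Z)\times[0,\infty)$. In the cusp, send the circle at height $y$ to the segment from $o(y)$ to $Ho(y)$. Here $o(y)$ is obtained by moving $o$ a distance $s(y)$ towards the axis of $H$, stopping on arrival. If $o(y)$ is at distance $r(y)$ from the axis, the length $l(y)$ of this segment satisfies
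$$\sinh(l(y)/2)=|\sin(\theta/2)|\sinh r(y),\qquad l(0)\le C\delta.$$
If $|\sin(\theta/2)|\ge c$, then $r(0)\le C\delta$, and $s(y)=\delta y$ gives energy at most $C\delta^2$. For arbitrary $\theta$ and $\delta<1$, take $s(y)=\log(1+\delta y)$. Then $l(y)$ and $s'(y)$ are at most $C\delta/(1+\delta y)$, and the energy is at most $C\delta$.

The boundary trace is an open map $\CC^3\to\CC$, so $\rho$ is a limit of such characters $\sigma$. Put $e_\rho=\limsup_{\sigma\to\rho}e_\sigma$. All the stated properties pass to this limit, because the lower limit of an equicontinuous family of superharmonic functions is superharmonic.
\end{proof}

\subsection{A maximal inequality}
For admissible $f$, let $f^*(\lambda)$ be the lower limit of $f$ along a ray contracting $\lambda$. For almost every $\lambda$ this is independent of the ray. Thus $(f\circ\phi)^*=f^*\circ\phi$ almost everywhere. By Theorem \ref{thm:coding}(iv), almost surely
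\begin{equation}\label{eq:star}
\liminf_n f(w_n\tau_0)\ge cf^*(\lambda).
\end{equation}

\begin{lem}\label{lem:max}{\rm(Maximal inequality)}
Let $f$ be admissible and $\eps>0$. Outside a set of probability at most $C\eps$, both $f^*$ and $\inf_nf(w_n\tau_0)$ are at least $\eps f(\tau_0)$.
\end{lem}

\begin{proof}
On the Teichm\"uller disc of a differential $q$, the function $v=1/f$ is positive and superharmonic. So the closed set $\{v\ge v(0)/\eps\}$ has harmonic measure at most $\eps$ as seen from the centre. Hall's lemma (see \cite{MS}) says that the length of the radial projection of a closed set is at most $C$ times this harmonic measure. The radii of the disc are the rays of the differentials $e^{i\theta}q$. Now integrate over all $q$ lying over a compact subset of $\T$. The Masur--Veech measure of this set is finite and rotation invariant, so Theorem \ref{thm:coding}(iv) gives the result.
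\end{proof}

\subsection{Unboundedness}
From here to the end of \S\ref{s:growth}, either $S$ is closed, or $S=T$ and $\kappa\in(-2,2)$ is fixed. Let $\F$ be the closure, under locally uniform convergence, of the set of functions $e_\rho/e_\rho(\tau_0)$ with $\rho$ non-elementary. This is a compact set of admissible functions, invariant under $f\mapsto f\circ\phi/f(\phi\tau_0)$.

\begin{prop}\label{prop:unbounded}
Every $f\in\F$ is unbounded on $\Gamma\tau_0$.
\end{prop}

\begin{proof}
Suppose not. Then $\hat f=\sup_\phi f\circ\phi$ is admissible and $\Gamma$-invariant. For each $a>0$, the function $\min(1/\hat f,a)$ is bounded and superharmonic on Teichm\"uller discs. The Masur--Veech measure over moduli space is finite and $\mathrm{SL}(2,\RR)$-invariant, so this function has the same integral as its circle averages. It is therefore harmonic on every disc. As $a$ is arbitrary, $\hat f$ is constant.

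Choose $\phi_k$ with $f(\phi_k\tau_0)\to\hat f$. Any limit of $f\circ\phi_k/f(\phi_k\tau_0)$ has a maximum at $\tau_0$, and so is constant. Hence there are non-elementary $\rho_j$ with
\begin{equation}\label{eq:const}
e_{\rho_j}/e_{\rho_j}(\tau_0)\longrightarrow1\quad\text{on }\T.
\end{equation}
Put $\delta_j=\delta(\rho_j)$. Since $\inf_\tau\Ext_\tau(X)=0$, \eqref{eq:ext} and \eqref{eq:compare} give
\begin{equation}\label{eq:small}
\ell_{\rho_j}(X)=o(\delta_j)\quad\text{for every }X\in\C.
\end{equation}
By \eqref{eq:serre}, $\delta_j$ is bounded. Conjugate so that one point of $\HH$ realizes every $\delta_j$, and pass to a subsequence with $\rho_j\to\rho_0$. Then $\delta_j\to\delta(\rho_0)$, and no curve in $\C$ is loxodromic for $\rho_0$.

It follows that $\rho_0$ is elementary, by Theorem \ref{thm:GKM} if $S$ is closed and by \cite[Theorem 1.2]{TWZ} if $S=T$. If $\rho_0$ fixes a point at infinity, then $\delta(\rho_0)=0$, as no generator is loxodromic. If it preserves a geodesic, then it fixes a point of that geodesic by Serre's lemma. So in all cases $\delta_j\to0$, and we may assume that $\rho_0$ takes values in $\SU$.

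Rescale $\HH$ by $1/\delta_j$. Let $\mathcal K$ be the set of isometric actions on $\RR^3$ which are limits of conjugates of the $\rho_j$. In coordinates, we record for each generator its spatial block in $\mathrm{SO}(3,1)$, and its translation column divided by $\delta_j$. The conjugacy classes of the $\rho_j$ then belong to a single semialgebraic family of sets of dimension at most $6$. Pass to a subsequence along which they converge locally in the Hausdorff sense. Such a limit is again semialgebraic, of no larger dimension \cite{Bro}. Thus $\dim\mathcal K\le6$.

The set $\mathcal K$ is non-empty and invariant under conjugation by rigid motions. Each $\alpha\in\mathcal K$ has linear part conjugate to $\operatorname{Ad}\rho_0$. It has no global fixed point, since its displacement is at least $1$ everywhere.

We have $|\operatorname{Im}\tr\rho_j(X)|\le2\sinh(\ell_{\rho_j}(X)/2)$, and every trace is an integer polynomial in the traces of curves in $\C$. So \eqref{eq:small} gives $\operatorname{Im}\tr\rho_j(\gamma)=o(\delta_j)$ for all $\gamma\in\pi$. If $\rho_0(\gamma)\ne\pm I$, it follows that $\ell_{\rho_j}(\gamma)=o(\delta_j)$. Consequently, for $\alpha\in\mathcal K$,
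\begin{equation}\label{eq:screw}
\text{$\alpha(\gamma)$ has a fixed point whenever its linear part is non-trivial.}
\end{equation}

{\it Case 1. $\rho_0$ is irreducible.} This is always so if $S=T$, since $\kappa\neq2$. By \eqref{eq:screw}, the translation cocycle $v$ of $\alpha$ satisfies $\tr(v(\gamma)\rho_0(\gamma))=0$ for all $\gamma$. An infinitesimal deformation of an irreducible representation which preserves all traces is a coboundary. So $\alpha$ has a global fixed point, a contradiction.

{\it Case 2. $\rho_0$ is reducible.} Then $S$ is closed, and $\operatorname{Ad}\rho_0$ acts on $\RR^3=\CC\oplus\RR$ by $\chi\oplus1$ for a unitary character $\chi$.

Fix $\tau\in\T$. The harmonic maps for $\rho_j$ have energy $O(\delta_j^2)$, and hence gradient $O(\delta_j)$ by the Bochner formula. After rescaling, a subsequence converges in $C^1$ to a harmonic map $u:\widetilde S\to\RR^3$. It is equivariant for some $\alpha\in\mathcal K$, and so is non-constant. By \eqref{eq:const}, the energy of the fixed map $u$, as a function of the complex structure, is least at $\tau$. So the Hopf differential $(u_z,u_z)$ vanishes.

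If $\chi\ne1$, the $\RR$-component of $\alpha$ is a homomorphism which vanishes outside $\ker\chi$ by \eqref{eq:screw}, and so is zero. Thus $u$ maps into a horizontal plane, and is holomorphic or antiholomorphic.

If $\chi=1$, then $\partial u=(\omega_1,\omega_2,\omega_3)$ with $\omega_i$ holomorphic and $\sum\omega_i^2=0$. Were the $\omega_i$ linearly independent, they would give a map to a conic, and so a pencil $N$ with $h^0(K\otimes N^{-2})>0$, where $K$ is the canonical bundle. The Gieseker--Petri theorem \cite{Gie} says that a general curve has no such pencil. So for almost every $\tau$, the form $\partial u$ is a multiple of a fixed null vector, and again $u$ is a conformal map to a plane.

Rotate $\RR^3$, and replace $\chi$ by $\bar\chi$ if necessary. For a set of $\tau$ of positive measure, we obtain an action in $\mathcal K$ of the form
\begin{equation}\label{eq:planar}
\alpha(\gamma)(z,t)=(\chi(\gamma)z+v(\gamma),t),
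\end{equation}
where the class $[v]\in H^1(S,\CC_\chi)$ is represented by a non-zero holomorphic form on $\tau$. If $\chi=1$, this forces the values of $v$ to span $\CC$ over $\RR$, and we consider only such $v$.

We now count dimensions. An action \eqref{eq:planar} determines the vertical direction, which rotations move through a $2$-sphere. So the actions in $\mathcal K$ of this form make up a set of dimension at most $4$. This set is invariant under multiplying $v$ by unit complex numbers, and under adding coboundaries. Let $Y\subset H^1(S,\CC_\chi)$ consist of the non-zero complex multiples of the resulting classes. Then $\dim Y\le3$ if $\chi\ne1$, and $\dim Y\le5$ if $\chi=1$. Put $r=g-1$ in the first case and $r=g$ in the second. Then
$$\dim_\RR H^1(S,\CC_\chi)=4r,\qquad \dim Y\le2r+1.$$

The non-zero $\chi$-twisted holomorphic forms $\omega$ form a bundle over $\T$, of total real dimension $\dim_\RR\T+2r$. Its period map to $H^1(S,\CC_\chi)$ is a submersion. Indeed, the fibre directions give $H^{1,0}$, and the map $\mu\mapsto[\mu\omega]\in H^{0,1}$ is onto because its Serre dual, multiplication by $\omega$, is injective. So the preimage of $Y$ has dimension at most $\dim_\RR\T+1$. This preimage is invariant under $\CC^*$, so its image in $\T$ has measure zero. This is a contradiction.
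\end{proof}

\section{Growth of the displacement}\label{s:growth}

\begin{prop}\label{prop:growth}
For $0<s<1$,
$$\sup_\rho\ \EE\left[\Big(\frac{\delta(\rho)}{\delta(\rho w_n)}\Big)^{s}\right]\longrightarrow0\qquad(n\to\infty),$$
where $\rho$ runs over the non-elementary representations (in $\X_\kappa$, if $S=T$).
\end{prop}

\begin{proof}
We first prove the following.

\smallskip
\noindent\emph{Claim.} For each $\Lambda>0$ there is $p(\Lambda)>0$ such that $\PP(f^*\ge\Lambda)\ge p(\Lambda)$ for all $f\in\F$.
\smallskip

Choose $\eps$ so that the exceptional probability in Lemma \ref{lem:max} is at most $1/4$. By Proposition \ref{prop:unbounded} and compactness, there is a finite set $F\subset\Gamma$ with $\max_{\phi\in F}f(\phi\tau_0)\ge\Lambda/\eps^2$ for all $f\in\F$. By \eqref{eq:spread}, there are an integer $n$ and a finite set $G\subset\Gamma$ such that $\PP(w_n\in G)>1/2$ and
$$\PP(\Delta\cap\phi^{-1}w^{-1}\Delta)\ge1/2\qquad(w\in G,\ \phi\in F).$$

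Given $f\in\F$, Lemma \ref{lem:max} provides $w\in G$ with $f(w\tau_0)\ge\eps$. By the invariance of $\F$, there is then $\phi\in F$ with $f(w\phi\tau_0)\ge\Lambda/\eps$. Apply Lemma \ref{lem:max} to $f\circ w\phi$. We find that the set of $\lambda\in\Delta$ with $w\phi\lambda\in\Delta$ and $f^*(w\phi\lambda)\ge\Lambda$ has probability at least $1/4$. There are only finitely many maps $w\phi$, so the measure of its image is bounded below. This proves the claim.

Fix $f\in\F$. By the claim and Theorem \ref{thm:coding}(ii),
$$\PP\big(f^*\ge\Lambda f(w_n\tau_0)\mid\B_n\big)\ge p(\Lambda)/b.$$
Let $a>0$. On the event $\{a\le f^*<2a\}$, the numbers $f(w_n\tau_0)$ are bounded below by \eqref{eq:star}. So $\PP(f^*\ge2a\mid\B_n)$ does not tend to $0$ on this event, which is therefore null by L\'evy's law. Also $f^*>0$ almost surely, by Lemma \ref{lem:max}. Hence $f^*=\infty$, and $f(w_n\tau_0)\to\infty$, almost surely.

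Put $J_n(f)=\EE[f(w_n\tau_0)^{-s/2}]$. By Lemma \ref{lem:max}, the integrands are bounded in $L^2$, uniformly in $n$ and $f$. Thus $J_n\le C$, each $J_n$ is continuous on $\F$, and $J_n\to0$ pointwise. Conditioning on $\B_n$ gives $J_{n+k}(f)\le bCJ_n(f)$ for all $k\ge0$. As $\F$ is compact, $J_n\to0$ uniformly. Now use \eqref{eq:compare}.
\end{proof}

\section{Open sets free of end invariants}\label{s:gaps}

\subsection{The one-holed torus}
Call a Farey interval \emph{escaping} if its triple satisfies
$$\min(|x|,|y|)>3,\qquad |z|>\max(|x|,|y|).$$
Both halves are then escaping, and their mediants have traces of modulus greater than $2|z|$. So the interior of an escaping interval misses $\E(\rho)$. This is a form of Bowditch's criterion \cite{Bow}.

\begin{lem}\label{lem:torusgap}
Let $\kappa\ne2$ and $\eps>0$. There is $r>0$ such that $\Delta\setminus\E(\rho)$ contains an interval of length $r$ for every $\rho\in\X_\kappa$ at distance at least $\eps$ from $\Z_\kappa$.
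\end{lem}

\begin{proof}
It suffices to show that every sequence $\rho_j$ of such characters has a subsequence with a common escaping interval in $\Delta$.

Suppose first that $\rho_j\to\rho\notin\Z_\kappa$. By \cite{TWZ}, $\E(\rho)$ is closed and has empty interior, so some closed Farey interval in $\Delta$ misses it. Along any nested sequence of Farey subintervals with an irrational limit, all three traces tend to infinity. So one of these subintervals is escaping for $\rho$, and hence for $\rho_j$ when $j$ is large.

Suppose now that $\rho_j\to\infty$. We may assume that the trace of each curve either stays bounded or tends to infinity. By the equation of $\X_\kappa$, no two Farey neighbours both have bounded trace. If some $X\in\Delta$ has bounded trace $x$, take two consecutive neighbours of $X$ close to $X$, with traces $y$ and $z$. Their mediant has trace $yz-x$, so the interval between them is escaping for large $j$. Otherwise take any closed Farey interval in $\Delta$, with triple $(x,y,z)$. After passing to a subsequence we have, say, $|x|\ge|y|$. Then $|xz-y|\ge|x|(|z|-1)$, so the left half is escaping for large $j$.
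\end{proof}

\subsection{Closed surfaces}
Here a large character may still be nearly elementary, and we need to measure this. Let $\pi'$ be the kernel of $\pi\to H_1(S,\mathbb Z/2)$, with generators $y_1,\dots,y_l$. Let $\Pi$ be the set of products $y_{i_1}\cdots y_{i_k}$ with $i_1<\dots<i_k$, including the empty product.

By the Cayley--Hamilton identities, for $x\in\Pi$ the matrix $\rho(y_i^{\pm1}x)$ is a linear combination of the elements of $\rho(\Pi)$, whose coefficients are fixed polynomials in finitely many traces. By induction, if $y\in\pi'$ has word length $n$, then
\begin{equation}\label{eq:span}
\rho(y)=\sum_{x\in\Pi}a_x\rho(x),\qquad\sum|a_x|\le e^{Cn(1+\delta(\rho))}.
\end{equation}
Put
$$m(\rho)=\max_{x,y,z\in\Pi}|\tr\rho(xyz)-\tr\rho(yxz)|,\qquad D(\rho)=\max(0,-\log m(\rho)).$$
By Burnside's theorem, $m(\rho)>0$ exactly when $\rho|_{\pi'}$ is irreducible. In particular $D(\rho)$ is finite if $\rho$ is non-elementary.

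The subgroup $\pi'$ is characteristic and has finite index. So a representative of $\phi^{-1}$ sends $\Pi$ to words of length at most $C\|\phi\|^2$ in $\pi'$. Apply \eqref{eq:span} to these words and the representation $\rho\phi$. Since $\tr(ABC)-\tr(BAC)$ is trilinear, we get
\begin{equation}\label{eq:D}
D(\rho\phi)\le D(\rho)+C\|\phi\|^2\big(1+\delta(\rho\phi)\big).
\end{equation}

\begin{prop}\label{prop:gap}
For every $K>0$ there are $\delta_0,r>0$ with the following property. If $\delta(\rho)\ge\delta_0$ and $D(\rho)\le K\delta(\rho)$, then $\Delta\setminus\E(\rho)$ contains a ball of radius $r$.
\end{prop}

\begin{proof}
Take a sequence $\rho_j$ with $\delta_j=\delta(\rho_j)\to\infty$ and $D(\rho_j)\le K\delta_j$. It suffices to find one non-empty open subset of $\Delta$ which misses $\E(\rho_j)$ for infinitely many $j$. Constants in this proof may depend on the sequence, but not on $j$.

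{\it Step 1. An open set of curves.} Fix a minimal filling lamination $\lambda_0$. It has a neighbourhood $U$ such that, for $X\in\C\cap U$, every subarc of length $C$ of the geodesic $X$ crosses every $a\in\mathcal A$. Otherwise a limit of longer and longer subarcs would be a complete geodesic crossing neither $\lambda_0$ nor $a$. Such a geodesic is equal or asymptotic to a leaf of $\lambda_0$, and so does cross $a$.

Regard each $a\in\mathcal A$ as an element of $\pi$, and cut $X$ at its crossings with $a$. We obtain a finite set $F_a\subset\pi\setminus\langle a\rangle$ such that, for $X\in\C\cap U$ and $n\geq 1$,
\begin{equation}\label{eq:word}
T_a^nX\ \text{ is represented by }\ a^{\pm n}\gamma_1\cdots a^{\pm n}\gamma_k,\qquad \gamma_i\in F_a.
\end{equation}
Here $k=i(X,a)$ is at least $c$ times the length of $X$. For $\gamma\in F_a$, the commutator $[a,\gamma a\gamma^{-1}]$ is non-trivial in $\pi$.

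{\it Step 2. A limit representation.} Conjugate so that the $\rho_j(x_i)$ have norm at most $e^{\delta_j}$. Fix a non-principal ultrafilter; ``almost all $j$'' refers to it. Consider the ring of complex sequences $z_j$ with $\log|z_j|\le O(\delta_j)$. Divide it by the ideal of sequences for which $|z_j|^{1/\delta_j}$ has ultralimit $0$. The quotient is a field $\mathbb K\supset\CC$. A sequence is non-zero in $\mathbb K$ exactly when, for some $C$, $|z_j|\ge e^{-C\delta_j}$ for almost all $j$.

The $\rho_j$ define $\rho_\infty:\pi\to\mathrm{SL}(2,\mathbb K)$. Since $D(\rho_j)\le K\delta_j$, one of the trace differences in the definition of $m$ is non-zero for $\rho_\infty$. By \eqref{eq:serre}, some trace of $\rho_\infty$ lies outside $\CC$, and so is transcendental over $\mathbb Q$.

The matrix entries of $\rho_\infty$ generate a finitely generated field over $\mathbb Q$. Embed this field in $\CC$ so that the transcendental trace has modulus greater than $2$. The resulting $\sigma:\pi\to\SL$ has a loxodromic element and is irreducible on $\pi'$. Hence it is non-elementary.

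{\it Step 3. General position.} For $\phi\in\Gamma$ put
$$P(\phi)=\prod_{a\in\mathcal A}\prod_{\gamma\in F_a}\big(\tr\sigma\phi([a,\gamma a\gamma^{-1}])-2\big).$$
We claim that there is $\phi$ with $P(\phi)\ne0$ and $\phi\mathcal A\subset\Delta$.

Let $\psi$ be the product of the Dehn twists about the pants curves given by Theorem \ref{thm:GKM} for $\sigma$. We show that for each $\gamma\ne1$, we have $\tr\sigma(\psi^n\gamma)\ne2$ for large $n$. The argument is that of Baumslag's lemma on large powers. The assertion is clear if $\gamma$ is conjugate into a pants group. Otherwise $\psi^n\gamma$ is conjugate to $c_1^n\cdots c_k^n\gamma$, where the axes of $c_1,\dots,c_k$ and $c_{k+1}=\gamma c_1\gamma^{-1}$ are consecutive lifts of pants curves crossed by the axis of $\gamma$. Each pair $\sigma(c_i),\sigma(c_{i+1})$ consists of non-commuting elements of a Schottky group, so they have no common fixed point. Let $E_i$ be the spectral projection onto the expanding eigenline of $\sigma(c_i)$. Then $\tr(E_1\cdots E_k\sigma(\gamma))\ne0$. This is the coefficient of the dominant term of $\tr\sigma(\psi^n\gamma)$, which therefore tends to infinity.

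Fix $n$ with $P(\psi^n)\ne0$. Choose $Y\in\C\cap\Delta$ crossing every curve in $\psi^n\mathcal A$. The function $k\mapsto P(T_Y^k\psi^n)$ is an exponential polynomial which is non-zero at $k=0$. So it is non-zero for arbitrarily large $k$. Since $T_Y^k\psi^na\to Y$ for each $a\in\mathcal A$, the claim follows.

{\it Step 4. Twisting.} Fix $\phi$ as in Step 3. By \eqref{eq:delta} and \eqref{eq:serre}, there is $a\in\mathcal A$ such that, for almost all $j$, the matrix $\rho_j\phi(a)$ has an eigenvalue $\xi_j$ with $|\xi_j|\ge e^{c\delta_j}$. Conjugating by matrices of norm at most $e^{C\delta_j}$, we may assume that it equals $A_j=\operatorname{diag}(\xi_j,\xi_j^{-1})$.

Let $\gamma\in F_a$. If an entry of $\rho_j\phi(\gamma)$ vanished in $\mathbb K$, the images of $a$ and $\gamma a\gamma^{-1}$ would share an eigenline over $\mathbb K$, contrary to $P(\phi)\ne0$. So, for almost all $j$, all these entries have moduli in $[1/N_j,N_j]$, where $N_j=e^{C\delta_j}$.

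Choose $n$, independent of $j$, so large that $|\xi_j|^n\ge4N_j^2$ and $\phi T_a^n\lambda_0\in\Delta$. The second condition can be met because $T_a^n\lambda_0\to a$ and $\phi a\in\Delta$.

The matrix $A_j^{-1}$ is conjugate to $A_j$ by a signed permutation. So the image of the word \eqref{eq:word} under $\rho_j\phi$ is conjugate to a product of $k$ matrices $A_j^nG$, where the entries of each $G$ have moduli in $[1/N_j,N_j]$. If $|v_2|\le|v_1|/(2N_j^2)$, then
$$|(Gv)_1|\ge|v_1|/(2N_j),\qquad|(Gv)_2|\le2N_j|v_1|.$$
Thus $A_j^nG$ preserves this cone and at least doubles $|v_1|$ on it. The product therefore has spectral radius at least $2^k$. It follows that the open set $\phi T_a^nU$, which meets $\Delta$, misses $\E(\rho_j)$ for almost all $j$.
\end{proof}

For $S=T$ and $\kappa\in(-2,2)$ we put $D=0$. Then \eqref{eq:D} is trivial, and Proposition \ref{prop:gap} holds by \eqref{eq:serre} and Lemma \ref{lem:torusgap}.

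\section{Proofs of Theorems \ref{thm:closed} and \ref{thm:torus}}\label{s:proofs}

\begin{proof}[Proof of Theorems \ref{thm:closed} and \ref{thm:torus}(b)]
Suppose first that $S$ is closed and $\rho$ is elementary. If $\rho$ is unitary, all traces are bounded. If $\rho$ is reducible, all separating curves have trace $2$. In the remaining case, there is a non-zero class in $H^1(S,\mathbb Z/2)$ such that all curves on which it is non-zero have trace $0$. Each of these two families of curves is non-empty and invariant under squares of Dehn twists, so it accumulates at every point of $\PL$. Hence $\E(\rho)=\PL$.

Now let $\rho$ be non-elementary, with $S$ closed or with $S=T$ and $\kappa\in(-2,2)$.

{\it Step 1. A drift inequality.} Fix $0<s<\min(1,s_0/4)$. For a constant $M\ge1$, to be chosen, put
$$V(\sigma)=\Big(\frac{M+D(\sigma)}{\delta(\sigma)}\Big)^s.$$
By \eqref{eq:D} and \eqref{eq:delta},
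$$V(\sigma w)\le V(\sigma)\left[\Big(\frac{\delta(\sigma)}{\delta(\sigma w)}\Big)^s+CM^{-s}\|w\|^{4s}\right]+C\|w\|^{2s}.$$
By Proposition \ref{prop:growth}, there is $n_0$ with $b\,\EE[(\delta(\sigma)/\delta(\sigma w_{n_0}))^s]\le1/4$ for all non-elementary $\sigma$. By Theorem \ref{thm:coding}(ii) and (iii), $\EE\|w_{n_0}\|^{4s}<\infty$. Hence there is $C_1$, \emph{independent of $M$}, such that for all large $M$ and all $n$,
$$\EE[V(\rho w_{n+n_0})\mid\B_n]\le\tfrac12V(\rho w_n)+C_1.$$
Iterating, for every positive multiple $N$ of $n_0$ we get
\begin{equation}\label{eq:drift}
\EE[V(\rho w_{n+N})\mid\B_n]\le\tfrac12V(\rho w_n)+2C_1.
\end{equation}

Put $K=(8C_1)^{1/s}$, take $\delta_0$ and $r$ from Proposition \ref{prop:gap}, and fix a large $M\ge K\delta_0$. If $V(\sigma)\le8C_1$, then $\delta(\sigma)\ge\delta_0$ and $D(\sigma)\le K\delta(\sigma)$. So $\Delta\setminus\E(\sigma)$ contains a ball of radius $r$.

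Choose $N$ so that the cylinders of depth $N$ have diameter less than $r/4$. Some finite family of these cylinders meets every ball of radius $r/4$ contained in $\Delta$. Thus, whenever $V(\sigma)\le8C_1$, we can select from this family a cylinder $\Delta_\sigma$ at distance at least $r/2$ from $\E(\sigma)$.

{\it Step 2. Exponential decay.} Put $\rho_i=\rho w_{iN}$ and $V_i=V(\rho_i)$. Say that $\lambda$ is \emph{caught} at stage $i+1$ if $V_i\le8C_1$ and $w_{iN}^{-1}\lambda\in\Delta_{\rho_i}$. This event lies in $\B_{(i+1)N}$. On $\{V_i\le8C_1\}$, its conditional probability given $\B_{iN}$ is at least a constant $p>0$.

Put $\beta=p/(12C_1)$. Let $Y_i=1+\beta V_i$ if $\lambda$ has not been caught by stage $i$, and $Y_i=0$ otherwise. Suppose $Y_i\ne0$. By \eqref{eq:drift},
$$\EE[Y_{i+1}\mid\B_{iN}]\le\begin{cases}1-p+6\beta C_1=1-p/2&\text{if }V_i\le8C_1,\\ 1+\frac34\beta V_i&\text{if }V_i>8C_1.\end{cases}$$
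In both cases this is at most $\theta Y_i$, for a constant $\theta<1$ independent of $\rho$. So the probability of not being caught by stage $k$ is at most $(1+\beta V(\rho))\theta^k$.

{\it Step 3. Dimension.} By Theorem \ref{thm:coding}(ii) and (iii), $\EE\prod_{n\le kN}\|\phi_n\|^{s_0}\le C^k$. By Markov's inequality there is $A$, independent of $\rho$, such that $\max_{n\le kN}\|w_n\|\le e^{Ak}$ outside a set of probability $\theta^k$.

Suppose that $\lambda$ lies outside this set and is caught at a stage $i+1\le k$. Then $w_{iN}^{-1}\lambda$ is at distance at least $r/2$ from $w_{iN}^{-1}\E(\rho)$. By the Lipschitz bound of \S\ref{s:notation}, $\lambda$ is at distance at least $ce^{-4Ak}$ from $\E(\rho)$.

Hence the $\eps$-neighbourhood of $\E(\rho)$ meets $\Delta$ in a set of measure $O_\rho(\eps^{c_0})$, where $c_0=\log(1/\theta)/(4A)$ does not depend on $\rho$. Apply this to $\rho\phi$ for finitely many $\phi$ such that the sets $\phi\Delta$ cover $\PL$. We obtain the same estimate on all of $\PL$, and so $\dimB\E(\rho)\le\dim\PL-c_0$.
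\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}(a)]
If $\kappa=2$, then $\E(\rho)$ is a point by \cite[Theorem 1.4]{TWZ}. The case $-2<\kappa<2$ follows from part (b). In the other cases it suffices to show that $\PP(\E(\rho)\cap\Delta)=0$.

By L\'evy's law and Theorem \ref{thm:coding}(ii), $\PP(\Delta\setminus\E(\rho w_n))\to0$ for almost every $\lambda\in\E(\rho)\cap\Delta$. For these $\lambda$, Lemma \ref{lem:torusgap} shows that the distance from $\rho w_n$ to $\Z_\kappa$ tends to $0$.

{\it Case 1. $\kappa=-2$.} The origin is an irreducible $\SU$ character, so $\delta(\rho w_n)\to0$. By Proposition \ref{prop:energy}, $e_\rho(w_n\tau_0)\to0$. By Lemma \ref{lem:max}, this has probability zero.

{\it Case 2. $\kappa\notin[-2,2]$.} Put $h(\sigma)=\max(1,-\log\operatorname{dist}(\sigma,\Z_\kappa))$. The maps $L$ and $R$ are diffeomorphisms permuting the finite set $\Z_\kappa$, so each increases $h$ by at most $C$. Thus $h(\rho w_n)\le h(\rho)+CS_n$, where $S_n$ is the sum of the first $2n$ partial quotients of $\lambda$.

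Let $\sigma$ be close to $\Z_\kappa$. The curves $\frac13,\frac12,\frac23$ represent the three non-zero classes in $H_1(T,\mathbb Z/2)$. So one of them, $Z$, has trace $z$ close to $\pm\sqrt{\kappa+2}\notin[-2,2]$. The consecutive neighbours $Y_k$ of $Z$ have traces
$$y_k=A\zeta^k+B\zeta^{-k},\qquad\zeta+\zeta^{-1}=z,\quad|\zeta|\ge1+c.$$
The pair $(y_0,y_1)$ gives local coordinates on $\X_\kappa$, centred at the nearby dihedral point. After reversing the indexing if necessary, we therefore have $|A|\ge|B|$ and $|A|\ge ce^{-h(\sigma)}$.

For $k\ge Ch(\sigma)$ we get $|y_k|>|z|+3$. The interval between $Y_k$ and $Y_{k+1}$ has mediant trace $y_ky_{k+1}-z$, so it is escaping. Let $O_\sigma$ be the union of these open intervals. It misses $\E(\sigma)$ and has length at least $c/h(\sigma)$. Up to a null set, membership of $O_\sigma$ is determined by the first four partial quotients.

Consider the event that $\rho w_n$ is close to $\Z_\kappa$ and $w_n^{-1}\lambda\in O_{\rho w_n}$. It lies in $\B_{n+2}$, and it implies $\lambda\notin\E(\rho)$. When $\rho w_n$ is close to $\Z_\kappa$, its conditional probability given $\B_n$ is at least $c/(h(\rho)+S_n)$.

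By Khinchin's theorem \cite{Khi}, $S_n/(n\log n)$ converges in measure to a constant. Hence $\sum_{n\text{ even}}1/S_n=\infty$ almost surely. Indeed, integrating over a set of positive measure on which this sum is bounded would give $\sum1/(n\log n)<\infty$. By the conditional Borel--Cantelli lemma, one of the events above occurs for almost every $\lambda$ with $\rho w_n\to\Z_\kappa$. So $\PP(\E(\rho)\cap\Delta)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:one}}\label{s:one}

Near the origin, the linear parts of $L$ and $R$ generate a finite group, so a triple of norm $\eta$ stays small for about $1/\eta$ arbitrary steps. We show that a bounded number of long twists then brings it back towards the origin. The norm on $\CC^3$ is the Hermitian one.

\begin{lem}\label{lem:control}
There are $\eta_0,C>0$ with the following property. For every $v\in\X_{-2}$ with $0<|v|=\eta\le\eta_0$, some word ending in $RL$ takes $v$ to a triple of norm at most $\eta/2$, and describes an interval of length at least $\eta^C$.
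\end{lem}

\begin{proof}
For $t\in\RR$ and $u\in\CC^3$, let $\Phi^i_t(u)$ be the result of rotating $u$ about the $i$-th axis through the complex angle $tu_i$. These three flows preserve the cone $\mathcal N=\{u_1^2+u_2^2+u_3^2=0\}$.

\smallskip
\noindent\emph{Claim.} Every orbit in $\mathcal N$ of the group generated by these flows has $0$ in its closure.
\smallskip

Suppose not, and let $u\ne0$ have least norm in an orbit closure. The map $\Phi^1_t$ multiplies $v_2\pm iv_3$ by $e^{\pm itv_1}$, and on $\mathcal N$ the product of these two numbers is $-v_1^2$. If $v_1\notin\RR$, we can thus make their moduli equal, which reduces $|v|^2$ to $2|v_1|^2$. The same applies to the other coordinates. Hence
\begin{equation}\label{eq:min}
2|v_i|^2\ge|u|^2\quad\text{if $v$ is in the orbit closure and $v_i\notin\RR$.}
\end{equation}

Some coordinate of $u$, say $u_1$, is not real. By minimality $|u_2\pm iu_3|=|u_1|$. So $|u|^2=2|u_1|^2$ and $(u_2,u_3)=iu_1(\cos\theta,\sin\theta)$ with $\theta$ real. One of the last two coordinates of $\Phi^1_t(u)$ therefore has the form
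$$y(t)=iu_1\sin(\theta'+tu_1),\qquad\theta'\in\RR,\quad\cos\theta'\ne0.$$
Since $|y(0)|<|u_1|$, \eqref{eq:min} shows that $y(t)$ is real for small $t$. From $y''=-u_1^2y$ we see that $u_1^2$ is real. But then $y'(0)=iu_1^2\cos\theta'$ is not real. This contradiction proves the claim.

Now rescale the action of words, replacing $w$ by $u\mapsto\eta^{-1}w(\eta u)$, and let $\eta\to0$. The letters $L$ and $R$ converge to quarter turns about the first and second axes. So each rotation of the cube is the limit of a fixed word.

The map $L$ acts on $(y,z)$ by $M_x=\left(\begin{smallmatrix}0&1\\-1&x\end{smallmatrix}\right)$, and $M_x^4=I-2xM_0+O(x^2)$. Similarly $R$ acts on $(x,z)$ by $M_y$. So for $t\ge0$ and $k=\lfloor t/(2\eta)\rfloor$, the rescaled words $L^{4k}$ and $R^{4k}$ converge locally uniformly to $\Phi^1_t$ and $\Phi^2_{-t}$. Conjugating by cyclic permutations of the coordinates, which are rotations of the cube, we obtain every $\Phi^i_t$. Thus each finite composition of the flows is a locally uniform limit of rescaled words with a bounded number of syllables, each of length $O(1/\eta)$.

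By the claim and compactness, there are finitely many such compositions such that every unit vector near $\mathcal N$ is sent by one of them into the ball of radius $1/4$. For small $\eta$, the unit vector $v/\eta$ is near $\mathcal N$, by the equation of $\X_{-2}$. So an approximating word, followed by $RL$, takes $v$ to norm at most $\eta/2$. The denominators of the ends of its interval are bounded by a fixed power of $1/\eta$, which gives the bound on the length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Fix $0<s<1$. Let $n$ be a large integer and put $\eps=1/(8n^3)$. Call a word \emph{free} if it describes a continued fraction cylinder with $2n$ partial quotients, all at most $n^2$. A free word has at most $2n^3=1/(4\eps)$ letters. Since $|Lv|,|Rv|\le|v|+|v|^2/2$, it takes triples of norm at most $\eps$ to triples of norm at most $2\eps$.

Each partial quotient exceeds $n^2$ with probability at most $2/n^2$. So the intervals $I_w$ of the free words have total length at least $1/2$. Each has length at most $2^{-n}$, whence
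$$\sum_{w\text{ free}}|I_w|^s\ge2^{n(1-s)-1}.$$

By repeated use of Lemma \ref{lem:control}, there is a cylinder $I_0$ whose triple has norm at most $\eps$. We build a tree of cylinders with this property, rooted at $I_0$. A cylinder $I$ has one child for each free word. To obtain it, append the free word; if the norm now exceeds $\eps$, append also the word given by Lemma \ref{lem:control}. The children have disjoint interiors. By Theorem \ref{thm:coding}(ii),
$$\sum_{I'\text{ a child of }I}|I'|^s\ge|I|^s\,(\eps^C/b^2)^s\,2^{n(1-s)-1}\ge|I|^s,$$
provided that $n$ is large enough.

Distribute unit mass down the tree, dividing the mass of each $I$ among its children in proportion to $|I'|^s$. Each $I$ then has mass at most $(|I|/|I_0|)^s$. For our fixed $n$, the ratios $|I'|/|I|$ are bounded away from $0$ and $1$. By the mass distribution principle, the limit set of the tree has Hausdorff dimension at least $s$.

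Each point of this limit set is the limit of the mediants of a nested sequence of intervals in the tree. These mediants are distinct curves whose traces have modulus at most $\eps$. So the limit set lies in $\E(\rho)$. Letting $s\to1$ completes the proof.
\end{proof}

\end{document}
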